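\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{definition}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\p{\partial}
\def\m{\mathfrak{m}}
\def\hM{\hat{M}}
\def\hh{\hat{h}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title[A Penrose-like inequality without corners]{On the Penrose-like inequality of McCormick and Miao: a proof without corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the McCormick--Miao lower bound for the mass of an
asymptotically flat manifold with outer minimizing, non-minimal boundary.
One explicit smooth metric reduces it to the Riemannian Penrose inequality.
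\end{abstract}

\maketitle

\section{Introduction and statement of results} \label{sec-intro}

By the Riemannian Penrose inequality, the area of a horizon bounds the total mass
from below. McCormick and Miao \cite{M-M} found that such a bound persists for a
boundary that is not minimal, as long as its mean curvature is small compared with
its intrinsic scalar curvature. The purpose of this note is to give a simpler
proof of their results. We begin by fixing terminology. All manifolds and metrics
are smooth.

\begin{definition}
A complete, connected Riemannian manifold $(M^n,h)$, $n\ge3$, is asymptotically flat
if the complement of some compact set carries coordinates identifying it with the
exterior of a ball in $\R^n$, in which
\[
|h_{ij}-\delta_{ij}|+|x|\,|\p h_{ij}|+|x|^2|\p^2h_{ij}|=O(|x|^{-\alpha}),
\qquad R_h=O(|x|^{-\beta})
\]
with $\alpha>\frac{n-2}{2}$ and $\beta>n$. Here $R_h$ is the scalar curvature.
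\end{definition}

Write $\omega_{n-1}$ for the area of the unit sphere in $\R^n$. The ADM mass
\cite{ADM} of such a manifold is
\[
\m=\frac{1}{2(n-1)\omega_{n-1}}\lim_{r\to\infty}\int_{|x|=r}
(\p_ih_{ij}-\p_jh_{ii})\frac{x^j}{r}.
\]
It depends only on the metric outside a compact set, and not on the coordinates
\cite{Bartnik,Chrusciel}.

\begin{definition}
A closed hypersurface $S$ in the interior of $M$ encloses $\p M$ if $S$ and $\p M$
together bound a compact region. We call $\p M$ outer minimizing if the areas
satisfy $|S|\ge|\p M|$ for every such $S$.
\end{definition}

As usual, the notion is unchanged if $S$ is allowed to touch $\p M$ or to be
piecewise smooth. Apart from textbook Riemannian geometry, the next theorem is the
only result we use.

\begin{thm}[Riemannian Penrose inequality {\cite[Theorem 1.4]{Bray-Lee}}] \label{thm-RPI}
If $(M^n,h)$ is asymptotically flat, $3\le n\le7$, $R_h\ge0$, and $\p M$ is minimal
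and outer minimizing (not necessarily connected), then
\[
\m\ge\frac12\left(\frac{|\p M|}{\omega_{n-1}}\right)^{\frac{n-2}{n-1}}.
\]
\end{thm}

The three-dimensional case is due to Huisken and Ilmanen \cite{H-I} for one boundary
component and to Bray \cite{Bray} for several. The stated range of dimensions is due
to Bray and Lee.

In the next two theorems, $(M^n,h)$ is asymptotically flat, $3\le n\le7$, $R_h\ge0$,
and $\Sigma=\p M$ is connected and outer minimizing. We denote by $g$ the metric
induced on $\Sigma$, by $R_g$ and $\Delta$ its scalar curvature and Laplacian, and by
$H$ the mean curvature of $\Sigma$ for the unit normal $\nu$ pointing into $M$.

\begin{thm}[McCormick--Miao] \label{thm-main}
If $\min_\Sigma R_g>\frac{n-2}{n-1}\max_\Sigma H^2$, then
\be \label{eq-main}
\m\ge\frac12\left(\frac{|\Sigma|}{\omega_{n-1}}\right)^{\frac{n-2}{n-1}}(1-\theta)
\ee
with
\[
\theta=\frac{n-2}{n-1}\,\frac{\max_\Sigma H^2}{\min_\Sigma R_g}.
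\]
\end{thm}

\begin{thm}[McCormick--Miao] \label{thm-main-Delta}
If $H>0$ and $R_g-2H\Delta H^{-1}>\frac{n-2}{n-1}H^2$ on $\Sigma$, then
\eqref{eq-main} holds with
\[
\theta=\frac{n-2}{n-1}\,\max_\Sigma\frac{H^2}{R_g-2H\Delta H^{-1}}.
\]
\end{thm}

\begin{remark}
For $H\equiv0$, Theorem \ref{thm-main} is the Riemannian Penrose inequality for a
connected horizon with $R_g>0$. Thus Theorem \ref{thm-RPI} is the natural input,
here as in \cite{M-M}, and the task is to reduce to it.
\end{remark}

\begin{remark}
Our reduction works for every $n\ge3$. The restriction $n\le7$ comes only from
Theorem \ref{thm-RPI}; see the preprint \cite{Bi-Zhu} of Bi and Zhu for the Penrose
inequality in higher dimensions. Disconnected boundaries are treated in Theorem
\ref{thm-multi}.
\end{remark}

Let us describe the earlier argument and what we change. Adapting the collars of
Mantoulidis--Schoen \cite{M-S} and Miao--Xie \cite{M-X}, McCormick and Miao attach
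to $\Sigma$ a cylinder, modeled on the Schwarzschild metric, that ends in a minimal
hypersurface. This leaves a corner along $\Sigma$, so they need a Penrose inequality
with corners, which they prove following \cite{Miao02,Miao09}. That proof doubles
the manifold, mollifies the metric, solves an elliptic equation to restore $R\ge0$,
and replaces the boundary by an area minimizing enclosure. It then requires the
convergence of both the masses and the areas.

Agostiniani, Karapiperi and Mazzieri \cite{AKM} have reproved the inequality with
corners for $n=3$, under topological assumptions, by combining the same mollification
with nonlinear potential theory. Corners can also be removed by general gluing
theorems \cite{BMN,Gromov,B-H}, which assume a strict lower bound on the scalar
curvature or lose a little of it. The spacetime analogue of Ellithy, Kakkat and
McCormick \cite{EKM} likewise relies on a separate gluing theorem.

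We keep the inner collar of \cite{M-M}, but never form a corner. Write
$h=A^2dt^2+g_t$ near $\Sigma$, let $u$ be the Schwarzschild profile, and let $a$ be a
smooth convex approximation of $\max\{s,0\}$. Our metric is
\[
\hh=A(a(s),\cdot)^2\,ds^2+u(s-a(s))^2\,g_{a(s)}.
\]
It equals $h$ at one end and the collar of \cite{M-M} at the other. If $A$ grows fast
enough in the normal direction, the scalar curvature of $\hh$ is a sum of four
nonnegative terms. The map $s\mapsto a(s)$ shows that the new boundary is outer
minimizing. Hence Theorem \ref{thm-RPI} applies to $\hh$ itself, and the mass is
unchanged. The reduction uses no partial differential equation, no minimization of
area and no gluing theorem.

Two further ideas are borrowed. That a drop in mean curvature contributes positive
scalar curvature is the principle behind \cite{Miao02}. Reparametrizing the radial
variable to gain scalar curvature appears, for the Schwarzschild metric, in the
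bending lemma of \cite{M-S}.

Section \ref{sec-collar} contains the construction of $\hh$, and Section
\ref{sec-proof} derives the theorems from it.

\section{A smooth inner collar extension} \label{sec-collar}

Let $(M^n,h)$, $n\ge3$, be asymptotically flat with $R_h\ge0$ and with connected,
outer minimizing boundary $\Sigma$. Throughout this section we are given a smooth
function $A>0$ on $\Sigma$ and a constant $\kappa\in(0,1)$ such that
\be \label{eq-strict}
A^2R_g-2A\Delta A>(n-1)(n-2),\qquad AH<(n-1)\kappa .
\ee

Extend $A$ to a positive function near $\Sigma$ with $\nu(A)>n$ along $\Sigma$.
In Fermi coordinates $(t,x)\in[0,\epsilon)\times\Sigma$ for the conformal metric
$A^{-2}h$, we have
\[
h=A(t,x)^2dt^2+g_t,\qquad g_0=g .
\]
At $t=0$ we have $\p_t=A\nu$, so $\p_t\log A>n$ there. The slices $\{t\}\times\Sigma$
have shape operator $L=\frac1{2A}g_t^{-1}\p_tg_t$ and mean curvature
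$H=\operatorname{tr}L$. For any metric of this form, the Gauss equation and the
variation formula $\p_tH=-\Delta_{g_t}A-(\mathrm{Ric}(\nu,\nu)+|L|^2)A$ give
\be \label{eq-R}
A^2R_h=Q-2A\,\p_tH-A^2\left(H^2+|L|^2\right),
\ee
where $Q=A^2R_{g_t}-2A\Delta_{g_t}A$.

Next, put $\lambda=(1-\kappa^2)^{1/(n-2)}$. In the Schwarzschild manifold of mass
$\frac12\lambda^{n-2}$, consider the area radius $u$ as a function of arclength,
between the horizon and the sphere $u=1$. This is a smooth increasing function
$u:[-s_o,0]\to[\lambda,1]$ with
\[
u(-s_o)=\lambda,\qquad u(0)=1,\qquad u'=\sqrt{1-(\lambda/u)^{n-2}}.
\]
Its logarithmic derivative $q=u'/u\ge0$ satisfies
\be \label{eq-q}
q(-s_o)=0,\qquad q(0)=\kappa,\qquad 2q'+nq^2=(n-2)u^{-2}.
\ee

By continuity, we can choose $0<\delta<\min\{\epsilon,s_o\}$ so small that
\be \label{eq-delta}
\begin{gathered}
Q>(n-1)(n-2),\qquad AH<(n-1)q(\tau),\\
nAH<(n-1)\,\p_t\log A
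\end{gathered}
\ee
on $[0,\delta]\times\Sigma$, for all $\tau\in[-\delta,0]$. Take any smooth convex
function $a$ on $\R$ with $a(s)=\max\{s,0\}$ for $|s|\ge\delta$. For $s\ge-s_o$, set
\[
\sigma=a',\qquad b=s-a(s),\qquad \rho=u(b).
\]
Then $0\le\sigma\le1$ and $\sigma'\ge0$. The function $b$ is nondecreasing and equals
$\min\{s,0\}$ for $|s|\ge\delta$. In particular, $\rho$ is well defined and
$\lambda\le\rho\le1$.

Let $\hM$ be obtained from $M$ by enlarging $[0,\epsilon)\times\Sigma$ to
$[-s_o,\epsilon)\times\Sigma$. On this cylinder, with coordinates $(s,x)$, define
\be \label{eq-metric}
\hh=A(a(s),x)^2\,ds^2+\rho(s)^2\,g_{a(s)} .
\ee
For $s\ge\delta$ we have $a=s$ and $\rho=1$, so $\hh=h$. Setting $\hh=h$ on the rest
of $M$ therefore gives a smooth, asymptotically flat metric on $\hM$ with the same
mass as $h$.

\begin{prop} \label{prop-collar}
The manifold $(\hM,\hh)$ has these properties:
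\begin{enumerate}[(i)]
\item $R_{\hh}\ge0$;
\item $\p\hM$ is totally geodesic, with area $\lambda^{n-1}|\Sigma|$;
\item $\p\hM$ is outer minimizing.
\end{enumerate}
\end{prop}

\begin{proof}
(i) We need only consider $s\le\delta$, where $a(s)\in[0,\delta]$. Below, all
quantities belonging to $h$ are evaluated at $(a(s),x)$, and $q,q'$ are evaluated at
$b(s)$. Let $p=\rho'/\rho=(1-\sigma)q\ge0$. By \eqref{eq-metric}, the slices of $\hh$
have
\be \label{eq-hat}
\hat Q=\rho^{-2}Q,\qquad \hat L=\sigma L+\frac pA\,I,\qquad
\hat H=\sigma H+(n-1)\frac pA .
\ee
Consequently,
\begin{align*}
A\,\p_s\hat H&=\sigma^2A\,\p_tH+\sigma'AH+(n-1)\left(p'-\sigma p\,\p_t\log A\right),\\
A^2\big(\hat H^2+|\hat L|^2\big)&=\sigma^2A^2\left(H^2+|L|^2\right)
+2n\sigma p\,AH+n(n-1)p^2 .
\end{align*}
Since $p'=(1-\sigma)^2q'-\sigma'q$, \eqref{eq-q} gives
\[
2p'+np^2=(n-2)(1-\sigma)^2\rho^{-2}-2\sigma'q .
\]
Applying \eqref{eq-R} to both $\hh$ and $h$, we arrive at the identity
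\be \label{eq-key}
\begin{split}
A^2R_{\hh}={}&\sigma^2A^2R_h\\
&+\left[(\rho^{-2}-\sigma^2)\,Q-(n-1)(n-2)(1-\sigma)^2\rho^{-2}\right]\\
&+2\sigma'\left[(n-1)q-AH\right]\\
&+2\sigma p\left[(n-1)\,\p_t\log A-nAH\right].
\end{split}
\ee
The first line is nonnegative because $R_h\ge0$. The other three are nonnegative by
the three inequalities in \eqref{eq-delta}, in order. For the second line, we use
\[
\rho^{-2}-\sigma^2\ge(1-\sigma^2)\rho^{-2}\ge(1-\sigma)^2\rho^{-2}.
\]
For the third, we use that $\sigma'$ vanishes unless $|s|\le\delta$, in which case
$b\in[-\delta,0]$.

(ii) At $s=-s_o$ we have $\sigma=p=0$, so $\hat L=0$ by \eqref{eq-hat}. The induced
metric there is $\lambda^2g$.

(iii) Define $\Phi:\hM\to M$ by $\Phi(s,x)=(a(s),x)$ on the cylinder and by the
identity elsewhere. On the cylinder, $\Phi^*h=\sigma^2A^2ds^2+g_{a(s)}$. Hence, with
$\rho=1$ off the cylinder,
\be \label{eq-compare}
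\hh\ge\rho^2\,\Phi^*h\ge\lambda^2\,\Phi^*h .
\ee
The map $\Phi$ is a $C^1$ limit of diffeomorphisms $\Phi_\eta:\hM\to M$. Indeed, fix a
diffeomorphism $\ell:[-s_o,\epsilon)\to[0,\epsilon)$ with $\ell(s)=s$ for $s\ge\delta$,
and replace $a$ by $(1-\eta)a+\eta\ell$, where $0<\eta<1$.

If $S$ encloses $\p\hM$, then $\Phi_\eta(S)$ encloses $\Sigma$, so
$|S|_{\Phi_\eta^*h}\ge|\Sigma|$. Letting $\eta\to0$ gives
\be \label{eq-pullback}
|S|_{\Phi^*h}\ge|\Sigma|,
\ee
where area for the semidefinite tensor $\Phi^*h$ is defined by the usual determinant
formula. Now \eqref{eq-compare} and (ii) yield
$|S|_{\hh}\ge\lambda^{n-1}|\Sigma|=|\p\hM|_{\hh}$.
\end{proof}

\section{Proof of the theorems} \label{sec-proof}

The two theorems correspond to two choices of $A$ in the following statement.

\begin{prop} \label{prop-mass}
Let $(M^n,h)$ be asymptotically flat, with $3\le n\le7$, $R_h\ge0$, and connected,
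outer minimizing boundary $\Sigma$. If a smooth function $A>0$ on $\Sigma$ and a
constant $\theta\in[0,1)$ satisfy
\be \label{eq-weak}
A^2R_g-2A\Delta A\ge(n-1)(n-2),\qquad AH\le(n-1)\sqrt\theta,
\ee
then \eqref{eq-main} holds.
\end{prop}

\begin{proof}
Let $\sqrt\theta<\kappa<1$. After $A$ is multiplied by a constant slightly larger
than $1$, it satisfies \eqref{eq-strict}. By Proposition \ref{prop-collar}, Theorem
\ref{thm-RPI} applies to $(\hM,\hh)$ and gives
\[
\m\ge\frac12\left(\frac{\lambda^{n-1}|\Sigma|}{\omega_{n-1}}\right)^{\frac{n-2}{n-1}}
=\frac12\left(\frac{|\Sigma|}{\omega_{n-1}}\right)^{\frac{n-2}{n-1}}(1-\kappa^2).
\]
Now let $\kappa\to\sqrt\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main-Delta}]
Here $0<\theta<1$. Take $A=(n-1)\sqrt\theta\,H^{-1}$. Then $AH=(n-1)\sqrt\theta$, and
the definition of $\theta$ gives
\[
A^2R_g-2A\Delta A=(n-1)^2\,\theta\,\frac{R_g-2H\Delta H^{-1}}{H^2}\ge(n-1)(n-2).
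\]
Thus Proposition \ref{prop-mass} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Here $0\le\theta<1$. Take $A$ to be the positive constant with
$A^2\min_\Sigma R_g=(n-1)(n-2)$. Then $A^2R_g\ge(n-1)(n-2)$ and
$A^2H^2\le(n-1)^2\theta$, so Proposition \ref{prop-mass} applies again.
\end{proof}

This completes the proof of the main results. The same metric also handles several
boundary components, each with its own constant $\theta$.

\begin{thm} \label{thm-multi}
Let $(M^n,h)$ be asymptotically flat, with $3\le n\le7$, $R_h\ge0$, and outer
minimizing boundary having components $\Sigma_1,\dots,\Sigma_k$. Suppose that on each
$\Sigma_i$, \eqref{eq-weak} holds for some $A_i>0$ and $\theta_i\in[0,1)$. (This is so
if each component satisfies the curvature hypothesis of Theorem \ref{thm-main} or of
Theorem \ref{thm-main-Delta}, with the corresponding $\theta_i$.) Then
\[
\m\ge\frac12\left(\frac1{\omega_{n-1}}\sum_{i=1}^k
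(1-\theta_i)^{\frac{n-1}{n-2}}\,|\Sigma_i|\right)^{\frac{n-2}{n-1}}.
\]
\end{thm}

\begin{proof}
Choose $\kappa_i\in(\sqrt{\theta_i},1)$, rescale $A_i$ as before, and carry out the
construction of Section \ref{sec-collar} at every component. Let
$\Lambda=\max_i\lambda_i<1$. Use a common $\delta$, so small that $2\delta<s_{o,i}$ and
$u_i(-2\delta)\ge\Lambda$ for all $i$. Parts (i) and (ii) of Proposition
\ref{prop-collar} and the inequality $\hh\ge\rho^2\Phi^*h$ are local, and
\eqref{eq-pullback} holds with $|\p M|$ on the right. It remains to show that $\p\hM$
is outer minimizing.

Let $S$ and $\p\hM$ bound a compact region $E$. Pick $c\in(-2\delta,-\delta)$ such that
$S$ is transverse to the slices $\{s=c\}$, and put
\[
T_i=[-s_{o,i},c]\times\Sigma_i,\qquad U_i=\{x\in\Sigma_i:(c,x)\notin E\}.
\]
The outer boundary of $E\cup\bigcup_iT_i$ is piecewise smooth. It consists of
$S'=S\setminus\bigcup_iT_i$ and the closures of the sets $\{c\}\times U_i$. Round its
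corners and apply \eqref{eq-pullback}. Since $\rho\ge\Lambda$ on $S'$, we get
\[
|S'|_{\hh}\ge\Lambda^{n-1}|S'|_{\Phi^*h}
\ge\Lambda^{n-1}\sum_i\left(|\Sigma_i|-|U_i|\right).
\]
For $x\in U_i$, the segment $[-s_{o,i},c]\times\{x\}$ starts in $E$ and ends outside
it, so it meets $S$. Thus $\Phi(S\cap T_i)\supset U_i$, and
$|S\cap T_i|_{\hh}\ge\lambda_i^{n-1}|U_i|$. Adding these inequalities gives
\[
|S|_{\hh}\ge\sum_i\lambda_i^{n-1}|\Sigma_i|=|\p\hM|_{\hh}.
\]
Finally, apply Theorem \ref{thm-RPI} and let $\kappa_i\to\sqrt{\theta_i}$.
\end{proof}

\begin{remark}
In the arXiv version of \cite[Theorems 3.1 and 3.2]{M-M}, the exponent of $1-\theta_i$
is printed as $-\frac{n-2}{n-1}$. This is a misprint: the areas of the collars
constructed there give $\frac{n-1}{n-2}$, as above, and the printed form fails for the
exterior of a non-minimal round sphere in the Schwarzschild manifold.
\end{remark}

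We close with a word on equality. The exterior of a rotationally symmetric sphere in a
Schwarzschild manifold of positive mass attains equality in \eqref{eq-main}. Because we
pass to the limit $\kappa\to\sqrt\theta$, our argument does not characterize the
equality case, which is also not part of the theorems in \cite{M-M}. For rigidity in the
Penrose inequality with corners, see Shi--Wang--Yu \cite{SWY} and Lu--Miao \cite{L-M}.

\begin{thebibliography}{99}

\bibitem{AKM} V. Agostiniani, C. Karapiperi and L. Mazzieri,
\emph{Riemannian Penrose inequality for manifolds with corners via non-linear potential
theory}, arXiv:2606.27155.

\bibitem{ADM} R. Arnowitt, S. Deser and C. W. Misner,
\emph{Coordinate invariance and energy expressions in general relativity},
Phys. Rev. \textbf{122} (1961), 997--1006.

\bibitem{B-H} C. B\"ar and B. Hanke,
\emph{Boundary conditions for scalar curvature}, arXiv:2012.09127.

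\bibitem{Bartnik} R. Bartnik,
\emph{The mass of an asymptotically flat manifold},
Comm. Pure Appl. Math. \textbf{39} (1986), 661--693.

\bibitem{Bi-Zhu} Y. Bi and J. Zhu,
\emph{Riemannian Penrose inequality in all dimensions}, arXiv:2605.00680.

\bibitem{Bray} H. L. Bray,
\emph{Proof of the Riemannian Penrose inequality using the positive mass theorem},
J. Differential Geom. \textbf{59} (2001), 177--267.

\bibitem{Bray-Lee} H. L. Bray and D. A. Lee,
\emph{On the Riemannian Penrose inequality in dimensions less than eight},
Duke Math. J. \textbf{148} (2009), 81--106; arXiv:0705.1128.

\bibitem{BMN} S. Brendle, F. C. Marques and A. Neves,
\emph{Deformations of the hemisphere that increase scalar curvature},
Invent. Math. \textbf{185} (2011), 175--197.

\bibitem{Chrusciel} P. T. Chru\'sciel,
\emph{Boundary conditions at spatial infinity from a Hamiltonian point of view},
in: Topological Properties and Global Structure of Space-Time, Plenum, 1986, 49--59.

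\bibitem{EKM} A. Ellithy, V. Kakkat and S. McCormick,
\emph{DEC fill-ins, the Bartnik--Bray inner mass, and positive mass theorems with
untrapped boundary}, arXiv:2611.33076.

\bibitem{Gromov} M. Gromov,
\emph{Metric inequalities with scalar curvature},
Geom. Funct. Anal. \textbf{28} (2018), 645--726.

\bibitem{H-I} G. Huisken and T. Ilmanen,
\emph{The inverse mean curvature flow and the Riemannian Penrose inequality},
J. Differential Geom. \textbf{59} (2001), 353--437.

\bibitem{L-M} S. Lu and P. Miao,
\emph{Rigidity of Riemannian Penrose inequality with corners and its implications},
arXiv:2010.07963.

\bibitem{M-S} C. Mantoulidis and R. Schoen,
\emph{On the Bartnik mass of apparent horizons},
Classical Quantum Gravity \textbf{32} (2015), 205002.

\bibitem{M-M} S. McCormick and P. Miao,
\emph{On a Penrose-like inequality in dimensions less than eight},
Int. Math. Res. Not. (2019), 2069--2084; arXiv:1701.04805.

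\bibitem{Miao02} P. Miao,
\emph{Positive mass theorem on manifolds admitting corners along a hypersurface},
Adv. Theor. Math. Phys. \textbf{6} (2002), 1163--1182.

\bibitem{Miao09} P. Miao,
\emph{On a localized Riemannian Penrose inequality},
Comm. Math. Phys. \textbf{292} (2009), 271--284.

\bibitem{M-X} P. Miao and N. Xie,
\emph{On compact 3-manifolds with nonnegative scalar curvature with a CMC boundary
component}, Trans. Amer. Math. Soc. \textbf{370} (2018), 5887--5906.

\bibitem{SWY} Y. Shi, W. Wang and H. Yu,
\emph{On the rigidity of Riemannian--Penrose inequality for asymptotically flat
3-manifolds with corners}, arXiv:1708.06373.

\end{thebibliography}

\end{document}
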